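\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Graphs}{\mathcal{G}raphs}
\newcommand{\Ab}{\mathcal{A}b}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\renewcommand{\theenumi}{\alph{enumi}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\intertitle}[1]{\par\medskip\noindent{\em #1}\par\smallskip}

\begin{document}

\title[Graphs and almost free abelian groups]{An almost full embedding of the category of graphs into almost free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

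\begin{abstract}
For every uncountable cardinal $\kappa<\aleph_{\omega_1\cdot\omega}$ we construct, in ZFC, a functor $G$ from graphs to $\kappa$-free abelian groups which induces isomorphisms
$$\Z[\Hom_{\Graphs}(X,Y)]\cong\Hom(GX,GY).$$
Such functors were known for $\kappa=\aleph_n$ with $n$ finite. Our bound is the best possible: relative to large cardinals, it is consistent that there is no such functor for $\kappa=\aleph_{\omega_1\cdot\omega}$. For $\kappa\geq\aleph_2$ the coefficient ring $\Z$ may be replaced with any ring whose additive group is $\kappa$-free. We also solve the isomorphism problem of Prze\'zdziecki: for every functor with the displayed property, $GX\cong GY$ implies $X\cong Y$.

\smallskip
\noindent{\it MSC:} 18B15 (20K20, 20K30, 03E75)
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Prze\'zdziecki \cite[Theorem 3.14]{P} provides a functor $G:\Graphs\to\Ab$, from graphs to abelian groups, for which the induced homomorphisms
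\begin{equation}\label{eq-gamma}
\gamma:\Z[\Hom_{\Graphs}(X,Y)]\longrightarrow\Hom(GX,GY)
\end{equation}
are isomorphisms. Such a functor is called an {\em almost full embedding}. Its values cannot all be free, and we ask how close to free they can be. The usual measure is the following: a group is {\em $\kappa$-free} if all its subgroups of cardinality less than $\kappa$ are free. We prove three statements.
\begin{enumerate}
\item For every uncountable $\kappa<\aleph_{\omega_1\cdot\omega}$ there is an almost full embedding of $\Graphs$ into the category of $\kappa$-free groups (Theorem \ref{thm-main}).
\item For $\kappa=\aleph_{\omega_1\cdot\omega}$ the existence of such an embedding is independent of ZFC, granted the consistency of large cardinals (Theorem \ref{thm-sharp}).
\item Every almost full embedding takes nonisomorphic graphs to nonisomorphic groups (Theorem \ref{thm-iso}).
\end{enumerate}
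The last statement answers the question left open in \cite[Section 8]{P}. Theorem \ref{thm-main} is more general than (a), since it allows any ring with a $\kappa$-free additive group, $\kappa\geq\aleph_2$, in place of $\Z$ in \eqref{eq-gamma}.

The closest earlier result is due to G\"obel and Prze\'zdziecki \cite{GP}. They extended the embedding to modules over cotorsion-free rings and showed that its values can be made $\aleph_n$-free for a given finite $n$. Both \cite{P} and \cite{GP} start from a theorem which realizes a ring as an endomorphism ring. The prototype is Corner's theorem \cite{C63}, and the $\aleph_n$-free case is due to G\"obel, Herden and Shelah \cite{GHS}. Under $V=L$, realizations with arbitrarily high freeness go back to Dugas and G\"obel \cite{DG}.

The cardinal $\aleph_{\omega_1\cdot\omega}$ comes from Shelah \cite{S}, who proved that it is the threshold for a much weaker requirement, the existence of one nonzero $\kappa$-free group $H$ with $\Hom(H,\Z)=0$. We quote both the combinatorial principle and the consistency theorem of that paper. Endomorphism rings are deferred there to later work. The recent preprint of Asgharzadeh, Golshani and Shelah \cite{AGS} treats the realization of a single ring by means of another principle, the Super Black Box (see \cite{S26}). Our first application in Section \ref{sec-applications} overlaps with its subject, but we use neither its results nor that principle.

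Our construction does not start from a realization theorem, and it does not predict endomorphisms. Set theory is used, in Section \ref{sec-bb}, only to obtain for each prime $p$ a $\kappa$-free substitute $H_p$ for the group $\Z[1/p]$. We have no control over the endomorphisms of $H_p$. In Section \ref{sec-coding} we encode graphs by groups with countably many distinguished subgroups. Classically one makes a subgroup fully invariant by making it divisible by a prime. We tensor it with $H_p$ instead. This creates new elements and new endomorphisms, so we repeat the procedure with fresh primes. The main point of the paper, proved in Section \ref{sec-modules}, is that after $\omega$ steps no unwanted homomorphisms remain.

All groups are abelian, rings have $1\neq0$, and $\kappa$ is an uncountable cardinal. A graph is a set with a binary relation, and maps of graphs preserve the relation. Finite sets, including the empty one, are countable. For a group $N$ and a set $T$ we write $N[T]$ or $N^{(T)}$ for the direct sum of copies of $N$ indexed by $T$. Tensor products are over $\Z$. The ring $\Z_{(p)}$ consists of the rationals with denominator prime to $p$, and $N_{(p)}=N\otimes\Z_{(p)}$.

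\section{Shelah's black box}\label{sec-bb}

In this section we construct the groups $H_p$. We begin with standard closure properties, which will be used without further mention.

\begin{lemma}
Subgroups, direct sums and tensor products of $\kappa$-free groups are $\kappa$-free. So is the union of a chain $K_0\subseteq K_1\subseteq\cdots$ in which $K_0$ and all $K_{n+1}/K_n$ are $\kappa$-free.
\end{lemma}

\begin{proof}
Call a group small if its cardinality is less than $\kappa$. A small subgroup of $K\otimes L$ lies in $K'\otimes L'$ for some small $K'\subseteq K$ and $L'\subseteq L$. This group is free, and it is a subgroup of $K\otimes L$ by flatness. Direct sums are treated in the same way. If $L$ is a small subgroup of $\bigcup K_n$ then $L\cap K_0$ and all $(L\cap K_{n+1})/(L\cap K_n)$ are free, hence so is $L$.
\end{proof}

Let $J$ be the ideal of those $w\subseteq\omega_1\times\omega$ for which the set $\{n\mid(\alpha,n)\in w\}$ is finite for all but countably many $\alpha$.

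\begin{definition}\label{def-bb}
The principle $\BB(\kappa)$ says that for every nonempty set $V$ there are sets $W$ and $\Lambda$, an integer $k\geq1$, and functions
$$x_\eta:k\times\omega_1\times\omega\to W,\qquad c_\eta:k\times\omega_1\times\omega\to V\qquad(\eta\in\Lambda)$$
such that each $x_\eta$ is one-to-one and the following hold.
\begin{enumerate}
\item For every function $h:W\to V$ there is an $\eta\in\Lambda$ with $hx_\eta=c_\eta$.
\item Every $\Lambda'\subseteq\Lambda$ of cardinality less than $\kappa$ has a well-ordering $\prec$ such that for each $\eta\in\Lambda'$ there is an $m<k$ with
$$\Big\{(\alpha,n)\ \Big|\ x_\eta(m,\alpha,n)\in\bigcup_{\nu\prec\eta}\operatorname{im}x_\nu\Big\}\in J.$$
\end{enumerate}
\end{definition}

\begin{theorem}[Shelah {\cite[Section 1]{S}}]\label{thm-bb}
$\BB(\kappa)$ holds for every $\kappa<\aleph_{\omega_1\cdot\omega}$.
\end{theorem}

We comment on the translation. The Conclusion drawn from Theorem 1.25 of \cite{S} (Conclusion 1.27(1) in the arXiv text), with $\sigma=\aleph_0$, $\partial=\aleph_1$ and $\chi=|V|+\aleph_1$, gives for every $n\geq1$ an $\aleph_{\omega_1\cdot n}$-free combinatorial parameter which has a $\chi$-black box. Our $x_{\bar\eta}(m,i)$ is the object denoted there by $\bar\eta\upharpoonleft(m,i)$, and $W$ is the set of these objects. Condition (a) is the black box property and (b) is the freeness. The ideals of the parameter are products of the ideals of bounded subsets of $\omega_1$ and of $\omega$. In whichever order this product is formed, it is contained in $J$ once its index set is identified with $\omega_1\times\omega$.

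The next proposition adapts the construction of groups with trivial dual in \cite[Section 2]{S}. We need a version which involves only one prime and allows a large target.

\begin{proposition}\label{prop-hp}
Assume $\BB(\kappa)$. Let $A$ be an $\aleph_2$-free group and $p$ a prime. There is a group $H_p$ with an element $e$ of infinite order such that, for $\bar H_p=H_p/\Z e$:
\begin{enumerate}
\item $\bar H_p$ is $\kappa$-free.
\item $\bar H_p\otimes\Z[1/p]$ is a free $\Z[1/p]$-module.
\item $\Hom(H_p,A_{(p)})=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $V=A_{(p)}$ and fix distinct sequences $\rho_\alpha\in2^\omega$ for $\alpha<\omega_1$. For $b\in V^{\omega_1\times\omega}$ and $v\in V$ let $\Sigma(b,v)$ be the system
$$p^ny_{\alpha,n+1}=y_{\alpha,n}+t_{\rho_\alpha\res n}+b_{\alpha,n}+\rho_\alpha(n)v\qquad(\alpha<\omega_1,\ n<\omega)$$
in the unknowns $y_{\alpha,n}$ and $t_s$, $s\in2^{<\omega}$.

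{\em Step 1. If both $\Sigma(b,0)$ and $\Sigma(b,v)$ are solvable in $V$ then $v=0$.}
Subtracting the solutions we obtain a solution of $\Sigma(0,v)$. It lies, together with $v$, in $A'_{(p)}$ for a subgroup $A'\subseteq A$ of cardinality at most $\aleph_1$. Since $A'$ is free we may work in one coordinate at a time, so we assume that $v$ and the solution are in $\Z_{(p)}$. This ring is countable, hence for any $l<\omega$ there are $\alpha\neq\beta$ with $y_{\alpha,0}=y_{\beta,0}$ and $\rho_\alpha\res l=\rho_\beta\res l$. Let $n\geq l$ be the first place where $\rho_\alpha$ and $\rho_\beta$ differ. The equations give successively $y_{\alpha,i}=y_{\beta,i}$ for $i\leq n$, and then
$$p^n(y_{\alpha,n+1}-y_{\beta,n+1})=\pm v.$$
Thus $v\in p^l\Z_{(p)}$ for every $l$, and $v=0$.

{\em Step 2. The group $E$.}
Apply $\BB(\kappa)$ to $V$. For $\eta\in\Lambda$ put $b^\eta_{\alpha,n}=\sum_{m<k}c_\eta(m,\alpha,n)$. Let $\varepsilon_\eta=1$ if $\Sigma(b^\eta,0)$ is solvable in $V$, and $\varepsilon_\eta=0$ otherwise. For $\Lambda'\subseteq\Lambda$ let $E(\Lambda')$ be the group generated by an element $z$, the elements of $W$, and elements $t^\eta_s$, $y^\eta_{\alpha,n}$ for $\eta\in\Lambda'$, subject to the relations
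\begin{equation}\label{eq-relations}
p^ny^\eta_{\alpha,n+1}=y^\eta_{\alpha,n}+t^\eta_{\rho_\alpha\res n}+\sum_{m<k}x_\eta(m,\alpha,n)+\varepsilon_\eta\rho_\alpha(n)z.
\end{equation}
Put $E=E(\Lambda)$. We claim that every homomorphism $h:E\to V$ vanishes on $z$. Choose $\eta$ with $hx_\eta=c_\eta$. Applying $h$ to \eqref{eq-relations} we see that $\Sigma(b^\eta,\varepsilon_\eta h(z))$ is solvable. This rules out $\varepsilon_\eta=0$. Hence both $\Sigma(b^\eta,0)$ and $\Sigma(b^\eta,h(z))$ are solvable, and $h(z)=0$ by Step 1.

{\em Step 3. If $|\Lambda'|<\kappa$ then $E(\Lambda')$ is free with a basis containing $z$.}
Order $\Lambda'$ as in Definition \ref{def-bb}(b). We build $E(\Lambda')$ from $\Z z$ by transfinite induction, taking colimits at limit stages. At stage $\eta$ we adjoin the generators $t^\eta_s$ and $y^\eta_{\alpha,n}$, those values of $x_\eta$ which are new, and the relations \eqref{eq-relations} for $\eta$. At the end we adjoin freely the unused elements of $W$. It is enough to show that each stage adds a free direct summand.

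Fix $\eta$. There are $m<k$, $\alpha_0<\omega_1$ and integers $n_\alpha$, for $\alpha\geq\alpha_0$, such that $x_\eta(m,\alpha,n)$ is new whenever $\alpha\geq\alpha_0$ and $n\geq n_\alpha$. List the ordinals $\alpha<\alpha_0$ in type at most $\omega$, and choose $n_\alpha$ so large that $\rho_\alpha\res n_\alpha$ is not an initial segment of $\rho_\beta$ for any $\beta$ listed before $\alpha$. To the relation with indices $(\alpha,n)$ we assign the new generator
$$
\begin{array}{lll}
\text{(i)} & t^\eta_{\rho_\alpha\res n} & \text{if }\alpha<\alpha_0\text{ and }n\geq n_\alpha,\\
\text{(ii)} & x_\eta(m,\alpha,n) & \text{if }\alpha\geq\alpha_0\text{ and }n\geq n_\alpha,\\
\text{(iii)} & y^\eta_{\alpha,n} & \text{if }n<n_\alpha.
\end{array}
$$
The assigned generators are distinct, and each has coefficient $1$ in its relation. A relation of type (i) contains no other assigned generator. The only other one which can occur in a relation of type (ii) is of type (i). A relation of type (iii) can contain, besides its own, only one of type (i) and $y^\eta_{\alpha,n+1}$. We may therefore eliminate all the relations together with their assigned generators: first type (i), then type (ii), and then type (iii), for each $\alpha$ in decreasing order of $n$. The remaining new generators form a basis of a free complement to the previous group.

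{\em Step 4. The group $H_p$.}
For any $\Lambda'$, the $\Z[1/p]$-module $E(\Lambda')\otimes\Z[1/p]$ is free on $z$, $W$ and the elements $t^\eta_s$, $y^\eta_{\alpha,0}$ with $\eta\in\Lambda'$. Hence it embeds into $E\otimes\Z[1/p]$. If $|\Lambda'|<\kappa$ then $E(\Lambda')$ is torsion free by Step 3, so $E(\Lambda')\to E$ is one-to-one. Every subset of $E$ of cardinality less than $\kappa$ lies in such an $E(\Lambda')$. Thus $z$ has infinite order, and both $E$ and $E/\Z z$ are $\kappa$-free and become free modules after inverting $p$.

Let $H_p$ be the union of the chain
$$\Z\subseteq E\subseteq E\otimes E\subseteq E\otimes E\otimes E\subseteq\cdots$$
with inclusions $u\mapsto u\otimes z$, and let $e=1\in\Z$. The successive quotients are $E^{\otimes n}\otimes(E/\Z z)$, which gives (a) and (b). If $h:H_p\to V$ is a homomorphism and $u\in E^{\otimes n}$ then $a\mapsto h(u\otimes a)$ is a homomorphism $E\to V$. By Step 2 we have $h(u)=h(u\otimes z)=0$, which gives (c).
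\end{proof}

\section{Coding by subgroups}\label{sec-coding}

An {\em $I$-group} is a group with a family of endomorphisms, called operators, indexed by the set $I$. An {\em $I$-homomorphism} is a homomorphism which commutes with the operators. In this section we encode graphs by $I$-groups, and $I$-groups by groups with countably many subgroups. The first step follows \cite[Section 3]{P}. The second is a variant of the method of distinguished submodules, see Corner \cite{C69} and G\"obel and May \cite{GM}. We include proofs, since we need a particular functorial form of these results.

Let $\Gamma$ be a skeleton of the category of countable graphs. The same letter denotes its set of morphisms, which has cardinality $2^{\aleph_0}$. For a group $N$ and a graph $X$ put
$$N\langle X\rangle=\bigoplus_{C\in\operatorname{Ob}\Gamma}N[\Hom(C,X)]=N\otimes\Z\langle X\rangle.$$
This is a $\Gamma$-group. The operator corresponding to $\sigma:C'\to C$ is composition with $\sigma$ on the summand indexed by $C$, and zero on the other summands.

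\begin{lemma}\label{lem-graphs}
Every $\Gamma$-homomorphism $h:\Z\langle X\rangle\to N\langle Y\rangle$ is of the form $c\mapsto\sum n_i(f_ic)$ for a unique element $\sum n_if_i$ of $N[\Hom(X,Y)]$.
\end{lemma}

\begin{proof}
We repeat the argument of \cite[Lemma 3.13]{P}. The homomorphism $h$ is a natural transformation $\Z[\Hom(-,X)]\to N[\Hom(-,Y)]$ of functors on $\Gamma$, or equivalently on all countable graphs. For a countable induced subgraph $C\subseteq X$ let $a_C\in N[\Hom(C,Y)]$ be its value on the inclusion. These elements are compatible with restrictions, and they determine $h$.

Restriction does not increase the size of the support, and countably many subgraphs $C$ have a countable union. Hence the sizes of the supports of the $a_C$ are bounded. Choose $C_0$ for which the size is largest and write $a_{C_0}=\sum n_ig_i$, with distinct $g_i$ and nonzero $n_i$. For $C_0\subseteq C\subseteq C'$ restriction is a bijection from the support of $a_{C'}$ to that of $a_C$, and it preserves the coefficients. Thus each $g_i$ has compatible extensions to all such $C$. They define a map of graphs $f_i:X\to Y$, and $a_C=\sum n_i(f_i|_C)$ for all $C$. Uniqueness holds since finitely many distinct maps $X\to Y$ remain distinct on some finite subgraph.
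\end{proof}

Call an $I$-group $F$ {\em rigid} if it is nonzero and free as a group and, for every group $N$, every $I$-homomorphism $F\to N\otimes F$ is of the form $x\mapsto n\otimes x$. Here the operators act on the factor $F$. It follows that, for any groups $M$ and $N$, every $I$-homomorphism $M\otimes F\to N\otimes F$ equals $f\otimes\id$ for a unique homomorphism $f:M\to N$.

\begin{remark}\label{rem-compress}
Let $F$ be a rigid $\omega$-group with basis $(b_i)_{i\in I}$. If $M$ is an $I$-group with operators $s_i$, we make $M\otimes F$ into an $\omega$-group using the operators of $F$ and one more operator, $m\otimes b_i\mapsto s_i(m)\otimes b_i$. The $\omega$-homomorphisms $M\otimes F\to N\otimes F$ are then exactly the maps $f\otimes\id$ where $f:M\to N$ is an $I$-homomorphism. Indeed, rigidity gives $f$, and $f\otimes\id$ commutes with the additional operator if and only if $f$ commutes with every $s_i$.
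\end{remark}

\begin{lemma}\label{lem-rigid}
For every infinite cardinal $\lambda=\lambda^{\aleph_0}$ there is a rigid $\omega$-group of rank $\lambda$.
\end{lemma}

\begin{proof}
Let $F_0=\Z[2^\omega]$. For $n<\omega$ let $\pi_n$ fix the basis elements $x$ with $x(n)=0$ and annihilate the others. Let $\pi$ send all basis elements to one chosen basis element. A homomorphism $F_0\to N\otimes F_0$ which commutes with all $\pi_n$ takes each $x\in2^\omega$ to some $n_x\otimes x$. If it also commutes with $\pi$ then $n_x$ does not depend on $x$. Thus $F_0$ is a rigid $\omega$-group of rank $2^{\aleph_0}$.

By a theorem of Vop\v enka, Pultr and Hedrl\'in \cite{VPH} there is a graph $X$ of cardinality $\lambda$ whose only endomorphism is the identity. The $\Gamma$-group $\Z\langle X\rangle$ has rank $\lambda^{\aleph_0}=\lambda$ and is rigid by Lemma \ref{lem-graphs}. Index the basis of $F_0$ by $\Gamma$. Remark \ref{rem-compress}, applied to the $\Gamma$-groups $\Z\langle X\rangle$ and $N\langle X\rangle$, shows that the $\omega$-group $\Z\langle X\rangle\otimes F_0$ is rigid.
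\end{proof}

\begin{proposition}\label{prop-coding}
Let $\lambda=\lambda^{\aleph_0}\geq|I|$ be infinite. To every $I$-group $M$ one can assign subgroups $M_j\subseteq M^{(\lambda)}$, $j<\omega$, so that:
\begin{enumerate}
\item $M_0=M_1=M^{(\lambda)}$.
\item The homomorphisms $M^{(\lambda)}\to N^{(\lambda)}$ which map $M_j$ into $N_j$ for all $j$ are exactly the maps $f^{(\lambda)}$, where $f:M\to N$ is an $I$-homomorphism.
\item For $j\geq2$ the groups $M_j$ and $M^{(\lambda)}/M_j$ are isomorphic to $M^{(\lambda)}$, naturally in $M$.
\item $(M\otimes R)_j=M_j\otimes R$ for every subring $R$ of $\mathbb{Q}$.
\end{enumerate}
\end{proposition}

\begin{proof}
After adding zero operators we may assume that $|I|=\lambda$. Take $F$ from Lemma \ref{lem-rigid} and let $K=M\otimes F$ be the $\omega$-group of Remark \ref{rem-compress}. A fixed basis of $F\oplus F$ identifies $K\oplus K$ with $M^{(\lambda)}$. Define $M_0$ and $M_1$ by (a). Let $M_2=K\oplus0$ and $M_3=0\oplus K$, let $M_4$ be the diagonal, and let $M_{5+j}$ be the graph of the $j$-th operator of $K$. Then (c) and (d) are clear. A homomorphism preserves the subgroups with indices $2$, $3$, $4$ if and only if it has the form $g\oplus g$. It preserves the remaining ones if and only if $g$ is an $\omega$-homomorphism. Hence (b) follows from Remark \ref{rem-compress}.
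\end{proof}

The subgroups $M_0$ and $M_1$ play no role in (b). They are needed in Lemma \ref{lem-invariant}.

\section{Embedding of groups with operators}\label{sec-modules}

In this section $\kappa\geq\aleph_2$ and $\BB(\kappa)$ holds. Fix a $\kappa$-free group $A$ and a set $I$. Let $\mathcal{M}$ be the category of those $I$-groups which embed, as groups, into a direct sum of copies of $A$. For $A=\Z$ and a suitable $I$ it contains, as a full subcategory, all modules with free additive group over a given ring. We construct a full embedding of $\mathcal{M}$ into the category of $\kappa$-free groups.

Take the groups $H_p$ of Proposition \ref{prop-hp}, and a cardinal $\lambda=\lambda^{\aleph_0}$ not smaller than $|I|$ and all $|H_p|$. Enumerate the primes without repetition as $p(n,j)$, for $n,j<\omega$, and write $H_{nj}=H_{p(n,j)}$. Let $R_n\subseteq\mathbb{Q}$ be the ring obtained from $\Z$ by inverting all $p(m,j)$ with $m<n$. Thus $R_0=\Z$.

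We define by induction additive functors $\Phi_0\subseteq\Phi_1\subseteq\cdots$ from $\mathcal{M}$ to $\kappa$-free groups, together with natural isomorphisms
$$\theta_n:\Phi_nM\otimes R_n\longrightarrow(M\otimes R_n)^{(\lambda)}.$$

\begin{definition}\label{def-phi}
Let $\Phi_0M=M^{(\lambda)}$ and $\theta_0=\id$. Given $\Phi_n$ and $\theta_n$, put
$$U_{nj}M=\Phi_nM\cap\theta_n^{-1}\big((M\otimes R_n)_j\big),\qquad D_{nj}M=U_{nj}M\otimes H_{nj}.$$
Let $\Phi_{n+1}M$ be the quotient of $\Phi_nM\oplus\bigoplus_jD_{nj}M$ in which, for every $j$, each element $u$ of $U_{nj}M\subseteq\Phi_nM$ is identified with $u\otimes e\in D_{nj}M$.
\end{definition}

These constructions are functorial and additive in $M$. The map $u\mapsto u\otimes e$ is one-to-one with cokernel $U_{nj}M\otimes\bar H_{nj}$. Hence $\Phi_nM$ and all $D_{nj}M$ are subgroups of $\Phi_{n+1}M$, and
\begin{equation}\label{eq-quotient}
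\Phi_{n+1}M/\Phi_nM\cong\bigoplus_jU_{nj}M\otimes\bar H_{nj}.
\end{equation}
This quotient is $\kappa$-free, and so is $\Phi_{n+1}M$. The image of $D_{nj}M$ in \eqref{eq-quotient} is the $j$-th summand, and $U_{n0}M=U_{n1}M=\Phi_nM$. We obtain
\begin{equation}\label{eq-intersections}
D_{nj}M\cap\Phi_nM=U_{nj}M,\qquad D_{n0}M\cap D_{n1}M=\Phi_nM.
\end{equation}
Every element of $\Phi_nM\otimes R_n$ is carried into $\Phi_nM$ by a unit of $R_n$. Therefore $\theta_n$ restricts to an isomorphism
\begin{equation}\label{eq-u}
U_{nj}M\otimes R_n\cong(M\otimes R_n)_j.
\end{equation}

It remains to define $\theta_{n+1}$. By Proposition \ref{prop-hp}(b) the $R_{n+1}$-module $H_{nj}\otimes R_{n+1}$ has a basis $\{e\}\sqcup T_j$, where $|T_j|\leq\lambda$. A choice of these bases gives a natural isomorphism
$$\Phi_{n+1}M\otimes R_{n+1}\cong(\Phi_nM\otimes R_{n+1})\oplus\bigoplus_j(U_{nj}M\otimes R_{n+1})^{(T_j)}.$$
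The first summand is identified by $\theta_n$ with $(M\otimes R_{n+1})^{(\lambda)}$. By \eqref{eq-u} and Proposition \ref{prop-coding}, the rest is naturally a direct sum of at most $\lambda$ copies of $M\otimes R_{n+1}$. We obtain $\theta_{n+1}$ by reindexing all the copies by $\lambda$, independently of $M$. This completes the induction, and we put
$$\Phi M=\bigcup_n\Phi_nM.$$

\begin{remark}\label{rem-coordinates}
Under $\theta_n$ and $\theta_{n+1}$ the inclusion $\Phi_nM\otimes R_{n+1}\subseteq\Phi_{n+1}M\otimes R_{n+1}$ becomes the inclusion of coordinates given by a one-to-one function $\lambda\to\lambda$ which does not depend on $M$.
\end{remark}

Call a group $K$ {\em $p$-good} if it is torsion free and $\Hom(H_p,K_{(p)})=0$. This class is closed under subgroups, direct sums and extensions, and a torsion free $K$ belongs to it if and only if $K_{(p)}$ does. It contains $A$ by Proposition \ref{prop-hp}(c). Hence it contains $N\otimes R$ for every $N$ in $\mathcal{M}$ and every subring $R\subseteq\Z_{(p)}$.

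\begin{lemma}\label{lem-good}
Let $N$ be in $\mathcal{M}$ and $p=p(n,j)$. Then $Q=\Phi_{n+1}N/D_{nj}N$ is $p$-good.
\end{lemma}

\begin{proof}
By \eqref{eq-quotient} and \eqref{eq-intersections} we have an exact sequence
$$0\to\Phi_nN/U_{nj}N\to Q\to\bigoplus_{i\neq j}U_{ni}N\otimes\bar H_{ni}\to0.$$
The left term embeds into $(N\otimes R_n)^{(\lambda)}/(N\otimes R_n)_j$, which is a direct sum of copies of $N\otimes R_n$. Since $R_n\subseteq\Z_{(p)}$, it is $p$-good. For the same reason each $U_{ni}N$ is $p$-good. If $i\neq j$ then $p(n,i)$ is invertible in $\Z_{(p)}$, so $(\bar H_{ni})_{(p)}$ is a free $\Z_{(p)}$-module. Thus the localization of the torsion free group $U_{ni}N\otimes\bar H_{ni}$ at $p$ is a direct sum of copies of $(U_{ni}N)_{(p)}$, and the right term is $p$-good too.
\end{proof}

\begin{lemma}\label{lem-extend}
Let $p=p(n,j)$. Every homomorphism from $\Phi_{n+1}N$ to a $\Z_{(p)}$-module extends to $\Phi N$.
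\end{lemma}

\begin{proof}
Suppose that it has been extended to a homomorphism $r$ on $\Phi_mN$, where $m>n$. For every $i$ we have $p(m,i)\neq p$, so $(\bar H_{mi})_{(p)}$ is a free $\Z_{(p)}$-module. Hence there is a homomorphism $\pi_i:H_{mi}\to\Z_{(p)}$ with $\pi_i(e)=1$. We extend $r$ to $\Phi_{m+1}N$ by putting $r(u\otimes a)=\pi_i(a)r(u)$ on $D_{mi}N$.
\end{proof}

\begin{lemma}\label{lem-invariant}
Let $M$ and $N$ be in $\mathcal{M}$. Every homomorphism of groups $h:\Phi M\to\Phi N$ maps $\Phi_nM$ into $\Phi_nN$ and $U_{nj}M$ into $U_{nj}N$, for all $n$ and $j$.
\end{lemma}

\begin{proof}
We first show that for all $m$ and $j$
\begin{equation}\label{eq-key}
h(D_{mj}M)\cap\Phi_{m+1}N\subseteq D_{mj}N.
\end{equation}
Let $p=p(m,j)$ and $Q=\Phi_{m+1}N/D_{mj}N$. By Lemma \ref{lem-good} we have $Q\subseteq Q_{(p)}$, and by Lemma \ref{lem-extend} the projection $\Phi_{m+1}N\to Q$ extends to $r:\Phi N\to Q_{(p)}$. For $u\in U_{mj}M$ the map $a\mapsto rh(u\otimes a)$ is a homomorphism $H_p\to Q_{(p)}$, hence is zero by Lemma \ref{lem-good}. Thus $r$ vanishes on $h(D_{mj}M)$. Since the kernel of $r$ meets $\Phi_{m+1}N$ in $D_{mj}N$, we obtain \eqref{eq-key}.

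Let $x\in\Phi_nM$ and suppose that $h(x)\notin\Phi_nN$. Then $h(x)\in\Phi_{m+1}N\setminus\Phi_mN$ for some $m\geq n$. The element $x$ belongs to $\Phi_mM$, hence to both $D_{m0}M$ and $D_{m1}M$. Now \eqref{eq-key} and \eqref{eq-intersections} give
$$h(x)\in D_{m0}N\cap D_{m1}N=\Phi_mN,$$
a contradiction. So $h(\Phi_nM)\subseteq\Phi_nN$. If $x\in U_{nj}M$ then \eqref{eq-key} gives further $h(x)\in D_{nj}N\cap\Phi_nN=U_{nj}N$.
\end{proof}

\begin{theorem}\label{thm-modules}
The additive functor $\Phi:\mathcal{M}\to\Ab$ is full and faithful, and its values are $\kappa$-free. If $M\neq0$ then $|\Phi M|=|M|+\lambda$.
\end{theorem}

\begin{proof}
The values are $\kappa$-free by \eqref{eq-quotient}, and the isomorphisms $\theta_n$ give their cardinality. The functor is faithful since $\Phi f$ restricts to $f^{(\lambda)}$ on $\Phi_0M$.

Let $h:\Phi M\to\Phi N$ be a homomorphism. By Lemma \ref{lem-invariant} it restricts to homomorphisms $h_n:\Phi_nM\to\Phi_nN$ which preserve the subgroups $U_{nj}$. By \eqref{eq-u} and Proposition \ref{prop-coding}(b) we have
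$$\theta_n(h_n\otimes R_n)\theta_n^{-1}=f_n^{(\lambda)}$$
for an $I$-homomorphism $f_n:M\otimes R_n\to N\otimes R_n$. Since $h_{n+1}$ extends $h_n$, Remark \ref{rem-coordinates} gives $f_{n+1}=f_n\otimes R_{n+1}$. Thus $f_n=f_0\otimes R_n$ for all $n$, where $f_0:M\to N$ is a morphism of $\mathcal{M}$. By naturality of $\theta_n$ the maps $h_n$ and $\Phi_nf_0$ agree after tensoring with $R_n$. They are equal since $\Phi_nN$ is torsion free. Hence $h=\Phi f_0$.
\end{proof}

\section{Embedding of graphs and the bound on freeness}\label{sec-main}

For a ring $A$ let $A[\Graphs]$ be the category whose objects are graphs and whose groups of morphisms are $A[\Hom(X,Y)]$, with the composition $(af)(bg)=(ab)(fg)$.

\begin{theorem}\label{thm-main}
Let $\aleph_2\leq\kappa<\aleph_{\omega_1\cdot\omega}$ or, more generally, let $\kappa\geq\aleph_2$ satisfy $\BB(\kappa)$. Let $A$ be a ring whose additive group is $\kappa$-free. There is an additive functor $G$ from $A[\Graphs]$ to the category of $\kappa$-free groups which induces isomorphisms
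$$A[\Hom_{\Graphs}(X,Y)]\overset{\cong}{\longrightarrow}\Hom(GX,GY).$$
For any sufficiently large $\lambda=\lambda^{\aleph_0}$ it can be chosen so that $|GX|=|X|^{\aleph_0}+\lambda$ for all $X$.

In particular, for every uncountable $\kappa<\aleph_{\omega_1\cdot\omega}$ there is an almost full embedding of $\Graphs$ into the category of $\kappa$-free groups.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-bb} we have $\BB(\kappa)$ in either case. Let $I=\Gamma\sqcup A$. We make $A\langle X\rangle$ into an $I$-group by letting the elements of $A$ multiply the coefficients on the right. As a group it is a nonempty direct sum of copies of $A$, so it belongs to the category $\mathcal{M}$ of Section \ref{sec-modules}.

Since $A\langle X\rangle$ is a free right $A$-module on the maps $c:C\to X$, the $I$-homomorphisms $A\langle X\rangle\to A\langle Y\rangle$ correspond, by restriction, to the $\Gamma$-homomorphisms $\Z\langle X\rangle\to A\langle Y\rangle$. By Lemma \ref{lem-graphs} these correspond to the elements of $A[\Hom(X,Y)]$. The element $af$ acts by $bc\mapsto(ab)(fc)$, which is compatible with composition. Thus $X\mapsto A\langle X\rangle$ is a full and faithful additive functor $A[\Graphs]\to\mathcal{M}$. Put
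$$GX=\Phi(A\langle X\rangle)$$
and apply Theorem \ref{thm-modules}. The cardinality of $GX$ is $|A\langle X\rangle|+\lambda=|X|^{\aleph_0}+\lambda$. For the last assertion take $A=\Z$, and note that $\aleph_2$-free groups are $\aleph_1$-free.
\end{proof}

To see that the bound cannot be improved we use the second main result of \cite{S}.

\begin{theorem}[Shelah {\cite[Section 3]{S}}]\label{thm-consistency}
Relative to the existence of suitable large cardinals, it is consistent with ZFC that every nonzero $\aleph_{\omega_1\cdot\omega}$-free group has a nonzero homomorphism to $\Z$.
\end{theorem}

\begin{theorem}\label{thm-sharp}
In a model given by Theorem \ref{thm-consistency} there is no almost full embedding of $\Graphs$ into the category of $\aleph_{\omega_1\cdot\omega}$-free groups. In the constructible universe there is an almost full embedding into the category of $\kappa$-free groups for every $\kappa$.
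\end{theorem}

\begin{proof}
Let $G$ be an almost full embedding with torsion free values. Let $X$ be one vertex with a loop and $Y$ one vertex without a loop. Both $GX$ and $GY$ have endomorphism ring $\Z$, so they are nonzero, while $\Hom(GX,GY)=0$. Since $GY$ contains a copy of $\Z$ we have $\Hom(GX,\Z)=0$. This proves the first assertion.

For the second we verify $\BB(\kappa)$ by the usual ladder argument. Given a set of values $V$, let $\mu$ be a successor cardinal greater than $\kappa$ and $|V|$. By Jensen \cite{J}, in $L$ there is a stationary set $\Lambda\subseteq\mu$ of ordinals of cofinality $\omega_1$ such that $\diamondsuit_\Lambda$ holds and every limit ordinal below $\mu$ has a closed unbounded subset disjoint from $\Lambda$. Put $W=\mu$ and $k=1$. For $\delta\in\Lambda$ let $x_\delta$ be a bijection of $\omega_1\times\omega$ onto a cofinal subset $L_\delta\subseteq\delta$ of order type $\omega_1$. The diamond gives functions $h_\delta:\delta\to V$ such that every $h:\mu\to V$ extends one of them. Then $c_\delta=h_\delta x_\delta$ satisfy Definition \ref{def-bb}(a).

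For (b) it suffices to show, by induction on $\zeta<\mu$, that $\Lambda\cap[0,\zeta]$ has a well-ordering in which each $L_\delta$ meets the union of its predecessors in a countable set. Only limit $\zeta$ need an argument. Take a continuous increasing sequence $(\zeta_i)$, cofinal in $\zeta$, which starts at $0$ and avoids $\Lambda$. Put $\zeta$ first if it belongs to $\Lambda$. Then list the sets $\Lambda\cap(\zeta_i,\zeta_{i+1})$ in the order of $i$, each ordered by the induction hypothesis. This works because, for $\delta$ in such a set, $L_\delta\cap\zeta_i$ is countable, and so is $L_\delta\cap L_\zeta$ when $\zeta\in\Lambda$.
\end{proof}

We do not know whether, for an arbitrary $\kappa$, the existence of a single nonzero $\kappa$-free group with trivial dual implies the existence of the embedding.

\section{Some applications}\label{sec-applications}

Throughout this section $\aleph_2\leq\kappa<\aleph_{\omega_1\cdot\omega}$. No assumptions on cardinal arithmetic are made.

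\intertitle{Endomorphism rings and rigid systems}

Let $A$ be a ring whose additive group is $\kappa$-free. For every infinite $\lambda$ there are $2^\lambda$ graphs $X_i$ of cardinality $\lambda$ with no maps among them other than the identities (see \cite{VPH} and \cite[Section 5]{P}). If $\lambda=\lambda^{\aleph_0}$ is large enough then Theorem \ref{thm-main} gives $2^\lambda$ groups $GX_i$, each $\kappa$-free and of cardinality $\lambda$, such that
$$\End(GX_i)\cong A,\qquad\Hom(GX_i,GX_j)=0\quad\text{for }i\neq j.$$
Compare \cite{GHS} and \cite{AGS}. For $A=\Z$ we obtain arbitrarily large indecomposable $\kappa$-free groups. In the model of Theorem \ref{thm-consistency}, by contrast, every nonzero $\aleph_{\omega_1\cdot\omega}$-free group has a direct summand $\Z$.

\intertitle{Vop\v enka's principle}

Vop\v enka's principle fails if and only if there is a proper class of graphs with no maps among them other than the identities \cite[Chapter 6]{AR}. In that case Theorem \ref{thm-main} gives a proper class of nonzero $\kappa$-free groups with no nonzero homomorphisms between distinct members. If the principle holds then in every proper class of groups one member embeds into another. Hence the nonexistence of such a class of $\kappa$-free groups is equivalent to Vop\v enka's principle.

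\section{Solution of the isomorphism problem}\label{sec-iso}

It is observed in \cite[Section 8]{P} that if $GX\cong GY$ then each of the graphs $X$ and $Y$ is a retract of the other, and it is asked whether they are isomorphic. We show that they are. The proof uses a trace in the spirit of Hattori \cite{H} and Stallings \cite{St}. Lemma \ref{lem-trace} is an instance of the computation by which Williams \cite{W} passes from strong shift equivalence to shift equivalence.

Fix an object $T$ of a category. For an endomorphism $u:X\to X$ put $\tau_T(u)=1$ if there are morphisms $r:T\to X$, $s:X\to T$ and an integer $l\geq0$ such that
$$sr=\id_T,\qquad rs=u^l=u^{l+1}.$$
Otherwise put $\tau_T(u)=0$. In particular $\tau_T(\id_X)=1$ if and only if $X\cong T$.

\begin{lemma}\label{lem-trace}
For any $f:X\to Y$ and $g:Y\to X$ we have $\tau_T(gf)=\tau_T(fg)$.
\end{lemma}

\begin{proof}
Let $r$, $s$ and $l$ be as above for $u=gf$. Then $ur=ursr=u^{l+1}r=rsr=r$. Put $r'=fr$ and $s'=sg$. We have $s'r'=sur=\id_T$ and
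$$r's'=fu^lg=(fg)^{l+1},\qquad r's'=fu^{l+1}g=(fg)^{l+2}.$$
Thus $\tau_T(gf)=1$ implies $\tau_T(fg)=1$. The converse follows by symmetry.
\end{proof}

\begin{theorem}\label{thm-iso}
Let $G:\Graphs\to\Ab$ be any almost full embedding. If
$$GX_1\oplus\dots\oplus GX_m\cong GY_1\oplus\dots\oplus GY_n$$
then $m=n$ and, after renumbering, $X_i\cong Y_i$ for all $i$. In particular $GX\cong GY$ implies $X\cong Y$.
\end{theorem}

\begin{proof}
By \eqref{eq-gamma} the isomorphism and its inverse are given by matrices with entries $a_{ji}\in\Z[\Hom(X_i,Y_j)]$ and $b_{ij}\in\Z[\Hom(Y_j,X_i)]$, and
$$\sum_jb_{ij}a_{ji}=\id_{X_i},\qquad\sum_ia_{ji}b_{ij}=\id_{Y_j}.$$
For a graph $T$ extend $\tau_T$ linearly to each group $\Z[\Hom(X,X)]$. Lemma \ref{lem-trace} and bilinearity give $\tau_T(b_{ij}a_{ji})=\tau_T(a_{ji}b_{ij})$. Summing over $i$ and $j$ we obtain
$$\sum_i\tau_T(\id_{X_i})=\sum_j\tau_T(\id_{Y_j}).$$
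Hence every isomorphism type $T$ occurs equally often among the $X_i$ and among the $Y_j$.
\end{proof}

The proof uses nothing about graphs. For $m=n=1$ it works over any nonzero commutative ring of coefficients, so the embeddings of \cite{GP} also take nonisomorphic graphs to nonisomorphic objects.

As an example, let $X$ be the disjoint union of $\aleph_0$ copies of the graph $(\omega,\omega\times\omega)$, and let $Y$ be $X$ with one additional isolated loop. Each of these graphs is a retract of the other, and they are not isomorphic. For any uncountable $\kappa<\aleph_{\omega_1\cdot\omega}$, Theorems \ref{thm-main} and \ref{thm-iso} turn them into two nonisomorphic $\kappa$-free groups, each of which is isomorphic to a direct summand of the other.

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, {\em Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

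\bibitem{AGS} M. Asgharzadeh, M. Golshani and S. Shelah, {\em Representing a ring as the endomorphism ring of an abelian group}, arXiv:2609.06577.

\bibitem{C63} A. L. S. Corner, {\em Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. 13 (1963), 687--710.

\bibitem{C69} A. L. S. Corner, {\em Endomorphism algebras of large modules with distinguished submodules}, J. Algebra 11 (1969), 155--185.

\bibitem{DG} M. Dugas and R. G\"obel, {\em Every cotorsion-free ring is an endomorphism ring}, Proc. London Math. Soc. 45 (1982), 319--336.

\bibitem{GHS} R. G\"obel, D. Herden and S. Shelah, {\em Prescribing endomorphism algebras of $\aleph_n$-free modules}, J. Eur. Math. Soc. 16 (2014), 1775--1816.

\bibitem{GM} R. G\"obel and W. May, {\em Four submodules suffice for realizing algebras over commutative rings}, J. Pure Appl. Algebra 65 (1990), 29--43.

\bibitem{GP} R. G\"obel and A. J. Prze\'zdziecki, {\em An axiomatic construction of an almost full embedding of the category of graphs into the category of $R$-objects}, J. Pure Appl. Algebra 218 (2014), 208--217; arXiv:1305.3458.

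\bibitem{H} A. Hattori, {\em Rank element of a projective module}, Nagoya Math. J. 25 (1965), 113--120.

\bibitem{J} R. B. Jensen, {\em The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{P} A. J. Prze\'zdziecki, {\em An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. 257 (2014), 527--545. Numbering follows arXiv:1104.5689.

\bibitem{S} S. Shelah, {\em Quite free complicated Abelian groups, pcf and black boxes}, Israel J. Math. 240 (2020), 1--64; arXiv:1404.2775.

\bibitem{S26} S. Shelah, {\em Super Black Boxes revisited}, arXiv:2602.09592.

\bibitem{St} J. Stallings, {\em Centerless groups---an algebraic formulation of Gottlieb's theorem}, Topology 4 (1965), 129--134.

\bibitem{VPH} P. Vop\v enka, A. Pultr and Z. Hedrl\'in, {\em A rigid relation exists on any set}, Comment. Math. Univ. Carolinae 6 (1965), 149--155.

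\bibitem{W} R. F. Williams, {\em Classification of subshifts of finite type}, Ann. of Math. 98 (1973), 120--153.

\end{thebibliography}

\end{document}
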